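\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs,tabularx,mdframed,enumitem,tikz}
\usetikzlibrary{automata,positioning}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Example,sibling=theorem,style=definition]{example}
\declaretheorem[name=Remark,numbered=no,style=remark]{remark}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\memdp}{\mathcal{M}}
\newcommand{\St}{\mathit{St}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\last}{\mathit{last}}
\newcommand{\Safe}{\mathit{Safe}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
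\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{A Short Proof of PSPACE-Completeness for\\
Almost-Sure Rabin Objectives in Multi-Environment MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-environment Markov decision process (MEMDP) is a finite family of MDPs over the same states and actions.
It is controlled by one strategy, which is not told which member it faces.
Suilen, van der Vegt and Junges proved that deciding whether some strategy meets a Rabin objective almost surely in every member is PSPACE-complete.
We give a short, self-contained proof of their theorem.
Until an environment is ruled out, all that matters about a winning strategy is the set of state-action pairs it may use, and the suitable sets are described by a reachability condition on a graph.
The algorithm tries all sets, and recurses where an environment is ruled out.
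The proof needs no auxiliary model, no fixed-point computation, and no algorithm or strategy theorem for ordinary MDPs.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a Markov decision process (MDP), an agent picks actions and chance picks their outcomes.
Whether the agent can meet a Rabin objective with probability one is decidable in polynomial time~\cite{BK08}.
If the agent observes the state only in part, as in a partially observable MDP (POMDP), the question is undecidable~\cite{BGB12}.

Multi-environment MDPs (MEMDPs)~\cite{RS14} hide something more modest.
The agent sees the state, but the outcomes are drawn from one of finitely many transition functions, called \emph{environments}.
The environment is fixed and unknown, and the agent has to win whichever it is.
An observed transition rules out, for good, the environments in which it has probability zero.

\begin{figure}[t]
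\centering
\begin{tikzpicture}[>=stealth,auto,node distance=1.8cm]
  \node[state,initial,initial text=$M_1$] (s) {$s$};
  \node[state,right=of s] (g) {$g$};
  \path[->] (s) edge[loop above] node {$a,\frac12$} (s)
            (s) edge[loop below] node {$b,1$} (s)
            (s) edge node {$a,\frac12$} (g)
            (g) edge[loop right] (g);
  \node[state,initial,initial text=$M_2$] (s2) at (7,0) {$s$};
  \node[state,right=of s2] (g2) {$g$};
  \path[->] (s2) edge[loop above] node {$b,\frac12$} (s2)
            (s2) edge[loop below] node {$a,1$} (s2)
            (s2) edge node {$b,\frac12$} (g2)
            (g2) edge[loop right] (g2);
\end{tikzpicture}
\caption{Two environments that exchange the roles of $a$ and $b$.}
\label{fig:example}
\end{figure}

Fig.~\ref{fig:example} shows a small case, adapted from~\cite{RS14,SVJ24}, in which the agent wants to reach $g$.
Neither action wins on its own.
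Taking $a$ and $b$ in turn does win, because neither action can do harm and each environment offers a way out through one of them.
Our proof shows that this reasoning is almost all there is to the general case.

Suilen, van der Vegt and Junges~\cite{SVJ24} proved that almost-sure Rabin objectives in MEMDPs are $\PSPACE$-complete.
They first show that a strategy need only remember which environments remain.
They then solve reachability and safe B\"uchi objectives on a product with this information, and assemble the answer from local fragments of the product.
The simplest proof we know of is a later one by Chatterjee, Doyen, Raskin and Sankur~\cite[Sect.~3]{CDRS25}, written for parity objectives.
It redirects the transitions that rule out an environment to sinks, takes a memoryless winning strategy for each environment, and rotates through these strategies on a timer until one of their end components is hit.
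The winning region is then computed by alternating two MDP solvers up to a fixed point.

This paper gives a simpler proof of the theorem of~\cite{SVJ24}; Tbl.~\ref{tbl:compare} compares the ingredients.
Where~\cite{CDRS25} asks for a winning strategy for each state and environment, we ask for \emph{one finite path}.
A set of state-action pairs that provides these paths is a \emph{certificate} (Sect.~\ref{sec:cert}).
The pairs that any winning strategy may use before an environment is ruled out already form a certificate, so strategies need no normal form.
Conversely, taking the actions of a certificate in turn wins, so there are no strategies for single environments to compute or to interleave.
A certificate has polynomial size, and the algorithm simply tries them all (Sect.~\ref{sec:alg}).
The appendix gives every proof in full.
The upper bound consists of Lems.~\ref{lem:fair}, \ref{lem:extract} and~\ref{lem:play} and Thm.~\ref{thm:pspace}.

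\begin{table}[t]
\centering\small
\caption{Ingredients of three proofs of the upper bound. All three recurse on the set of remaining environments.}
\label{tbl:compare}
\begin{tabularx}{\textwidth}{lYYY}
\toprule
 & Suilen et al.~\cite{SVJ24} & Chatterjee et al.~\cite{CDRS25} & This paper\\
\midrule
Auxiliary models & belief product, restricted and local MEMDPs & revealed form, union MDP, sub-MEMDPs & none\\ \addlinespace
Imported results & limit behavior of Markov chains, qualitative analysis of MDPs & memoryless strategies, end components, two MDP solvers & none\\ \addlinespace
Work in one call & fixed points for safe B\"uchi and reachability & fixed point over solver calls & enumeration and graph search\\
\bottomrule
\end{tabularx}
\end{table}

\subsection*{Related Work}

Raskin and Sankur~\cite{RS14} introduced MEMDPs and revealing transitions, and solved almost-sure parity for two environments.
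Van der Vegt, Jansen and Junges~\cite{VJJ23} proved $\PSPACE$-completeness for reachability.
The recursion on shrinking sets of environments and the hardness reduction that we use are theirs.

Several other ideas below also have precedents.
End components, their occurrence as limits of paths, and the device of cycling through their actions are classical~\cite{CY95,dA97,BK08}.
So is the replacement of probability by fairness~\cite{Var85,BK08}.
Both~\cite{SVJ24} and~\cite{CDRS25} observe that a winning end component without revealing transitions does no harm in the other environments, and the local algorithm of~\cite{SVJ24} first finds such immediately winning states and then tries to reach them.
Asking for a path from every state and hidden configuration is familiar from almost-sure reachability in POMDPs~\cite{CCT16}.
Our contribution is the certificate theorem (Thm.~\ref{thm:cert}), which puts these ideas into one graph condition with a direct proof.

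Beyond almost-sure winning, Chatterjee et al.~\cite{CDRS25} treat limit-sure winning and the approximation of values.
Bordais and Raskin~\cite{BR26} study MEMDPs with a prior over the environments, and Raskin~\cite{Ras26} gives an introduction to the area.

\section{Background and Notation}\label{sec:background}

\subsection{Markov Decision Processes}

\begin{definition}[MDP]
An \emph{MDP} $M=\tuple{S,A,\iota,p}$ has finite sets $S$ of states and $A$ of actions, and an initial state $\iota$.
Each state $s$ has a nonempty set $A(s)\subseteq A$ of enabled actions.
For $a\in A(s)$, the function $p(s,a,\cdot)$ is a probability distribution on $S$.
\end{definition}

A \emph{choice} is a pair $(s,a)$ with $a\in A(s)$.
For a set $D$ of choices, $\St(D)$ is the set of states that occur in $D$.
A \emph{transition} of the choice $(s,a)$ is any triple $(s,a,s')$ with $s'\in S$.
It is \emph{possible} if $p(s,a,s')>0$.
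A \emph{path} is a finite or infinite sequence $s_0a_0s_1a_1\cdots$ of consecutive transitions, possible or not.
A finite path $\pi$ ends in a state $\last(\pi)$ and may consist of that state alone.
For infinite $\pi$, the set of states visited infinitely often is $\Inf(\pi)$.

\subsection{Strategies and Objectives}

A \emph{strategy} $\sigma$ maps each finite path $\pi$ to a distribution on $A(\last(\pi))$.
Strategies may thus randomize and use unbounded memory.
A strategy and a starting state induce the usual probability measure on infinite paths.
A path \emph{follows} $\sigma$ if each of its actions has positive probability under $\sigma$, given the preceding prefix.

\begin{definition}[Rabin objective]
A \emph{Rabin objective} $\Phi$ is a finite set of pairs $\tuple{B_k,C_k}$ of subsets of $S$.
A set $R\subseteq S$ is \emph{accepting} if $R\subseteq B_k$ and $R\cap C_k\neq\emptyset$ for some $k$.
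An infinite path $\pi$ \emph{wins} if $\Inf(\pi)$ is accepting.
\end{definition}

Adding or removing a finite prefix does not change whether a path wins.
Call an infinite path \emph{fair} in $M$ if all its transitions are possible and, whenever it takes a choice infinitely often, it takes every possible transition of that choice infinitely often.
Apart from conditioning on a finite prefix, the following standard fact is all the probability theory we need.

\begin{restatable}{lemma}{lemfair}\label{lem:fair}
In an MDP, from any state and under any strategy $\sigma$, almost all paths follow $\sigma$ and are fair.
\end{restatable}

\section{Multi-Environment MDPs and the Problem Statement}\label{sec:problem}

\begin{definition}[MEMDP, winning belief]
A \emph{MEMDP} $\memdp=\tuple{S,A,\iota,\{p_i\}_{i\in I}}$ is a finite nonempty family of MDPs $M_i=\tuple{S,A,\iota,p_i}$ with the same enabled actions.
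A \emph{belief} is a pair $\tuple{s,J}$ with $s\in S$ and $\emptyset\neq J\subseteq I$.
A strategy \emph{wins from} $\tuple{s,J}$ if, started in $s$, it produces a winning path with probability one in $M_j$ for every $j\in J$.
The belief is \emph{winning} if such a strategy exists.
\end{definition}

\begin{mdframed}[linewidth=2pt,topline=false,rightline=false,bottomline=false]
\textbf{Almost-sure Rabin problem.}
The input lists the transition tables of a MEMDP $\memdp$ and the pairs of a Rabin objective $\Phi$.
Decide whether $\tuple{\iota,I}$ is winning.
\end{mdframed}

\begin{theorem}[Suilen, van der Vegt and Junges~\cite{SVJ24}]\label{thm:main}
The almost-sure Rabin problem is $\PSPACE$-complete.
\end{theorem}

The lower bound comes from the reduction in~\cite{VJJ23}, which has one environment for each clause of a quantified Boolean formula.
We include it to keep the paper self-contained.

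\begin{restatable}{lemma}{lemhard}\label{lem:hard}
The almost-sure Rabin problem is $\PSPACE$-hard.
\end{restatable}

The next two sections establish the upper bound.

\section{Certificates Characterize Winning}\label{sec:cert}

Fix $\memdp$, $\Phi$ and a nonempty set $J\subseteq I$.
All notions in this section are relative to $J$.
We show that winning from $\tuple{s,J}$ is a graph property, once the winners for proper subsets of $J$ are known.

\subsection{Certificates in MEMDPs}

For a transition $t$, let $J_t=\{j\in J\mid p_j(t)>0\}$ be the environments that remain after observing $t$.
We call $t$ \emph{common} if $J_t=J$, and \emph{revealing} if $\emptyset\neq J_t\neq J$.
A transition that is possible in some $M_j$ with $j\in J$ is therefore either common or revealing.

\begin{definition}[Safe choice, exit]
A choice is \emph{safe} if $\tuple{u',J_t}$ is winning for each of its revealing transitions $t=(u,a,u')$.
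It is a \emph{$j$-exit} if one of its revealing transitions is possible in $M_j$.
\end{definition}

\begin{definition}[Closed set, component]
Let $D$ be a set of choices.
A \emph{$D$-path} is a finite path that uses only common transitions of choices in $D$.
The set $D$ is \emph{closed} if all these transitions end in $\St(D)$.
A nonempty closed set $E$ is a \emph{component} if there is an $E$-path from each state of $\St(E)$ to each other one.
It is \emph{accepting} if $\St(E)$ is.
\end{definition}

Closedness ignores revealing transitions, so a component need not be an end component of any $M_j$.

\begin{definition}[Certificate]\label{def:cert}
A set $D$ of choices is a \emph{certificate} for $J$ if
\begin{enumerate}[label=(C\arabic*),leftmargin=*,nosep]
\item every choice in $D$ is safe,
\item $D$ is closed, and
\item for all $u\in\St(D)$ and $j\in J$, some $D$-path leads from $u$ to the state of a $j$-exit in $D$, or to a state of an accepting component $E\subseteq D$.
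\end{enumerate}
\end{definition}

\begin{example}
Take Fig.~\ref{fig:example} with $J=\{1,2\}$ and $\Phi=\{\tuple{\{g\},\{g\}}\}$.
The loops at $s$ are common and the transitions from $s$ to $g$ are revealing.
Both choices at $s$ are safe, $(s,a)$ is a $1$-exit, and $(s,b)$ is a $2$-exit.
Together they form a certificate, and neither does alone.
Now add the pair $\tuple{\{s\},\{s\}}$ to $\Phi$.
Then $\{(s,a)\}$ is an accepting component, and hence a certificate.
Playing $a$ forever satisfies different Rabin pairs in the two environments.
This is the non-local behavior discussed in~\cite[Sect.~6.1]{SVJ24}, and here it needs no separate treatment.
\end{example}

\subsection{From Strategies to Certificates and Back}

\begin{theorem}\label{thm:cert}
The belief $\tuple{s,J}$ is winning iff $s\in\St(D)$ for some certificate $D$ for $J$.
\end{theorem}

We state the two directions separately.
Given a strategy $\sigma$ and a state $s$, call a finite path from $s$ \emph{silent} if it follows $\sigma$ and has only common transitions.
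Collect the choices that $\sigma$ may make after such paths:
\[
D_\sigma=\{(\last(\pi),a)\mid \pi\text{ is silent and }\sigma(\pi)(a)>0\}.
\]

\begin{restatable}{lemma}{lemextract}\label{lem:extract}
If $\sigma$ wins from $\tuple{s,J}$, then $D_\sigma$ is a certificate for $J$ and $s\in\St(D_\sigma)$.
\end{restatable}

A silent path has positive probability in every environment of $J$, so in each of them it has a fair winning continuation.
That one continuation supplies the path required by (C3).

\begin{restatable}{lemma}{lemplay}\label{lem:play}
If $D$ is a certificate for $J$ and $s\in\St(D)$, then $\tuple{s,J}$ is winning.
\end{restatable}

The strategy takes the choices of $D$ in turn, and confines itself to the first accepting component it meets.
On a fair path, this leads either to a revealing transition, which is harmless by (C1), or to visiting exactly the states of that component infinitely often.
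Lems.~\ref{lem:extract} and~\ref{lem:play} give Thm.~\ref{thm:cert}.

\section{A Recursive PSPACE Algorithm from Certificates}\label{sec:alg}

\begin{restatable}{theorem}{thmpspace}\label{thm:pspace}
Alg.~\ref{alg:win} decides in polynomial space whether $\tuple{s,J}$ is winning.
\end{restatable}

\begin{algorithm}[ht]
\caption{Deciding whether a belief is winning.}\label{alg:win}
\begin{algorithmic}[1]
\Function{Win}{$s,J$}
  \State $\Safe\gets$ the set of all choices
  \For{each transition $t=(u,a,u')$ with $\emptyset\neq J_t\neq J$}
    \If{not \textsc{Win}$(u',J_t)$}
      \State remove $(u,a)$ from $\Safe$
    \EndIf
  \EndFor
  \State \Return whether some $D\subseteq\Safe$ with $s\in\St(D)$ satisfies (C2) and (C3)\label{line:search}
\EndFunction
\end{algorithmic}
\end{algorithm}

Only (C1) refers to winning, and it refers to strictly fewer environments.
The other two conditions are checked on a graph.
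Thm.~\ref{thm:pspace} for $\tuple{\iota,I}$ and Lem.~\ref{lem:hard} complete the proof of Thm.~\ref{thm:main}.

\begin{remark}
The upper bound uses only that winning is determined by $\Inf(\pi)$, and that acceptance of a set of states can be tested in polynomial space.
It therefore holds, with the same proof, for B\"uchi, co-B\"uchi, parity, Streett, Muller and Emerson--Lei objectives.
Reachability and safety are covered by turning the target states, respectively the unsafe states, into sinks.
\end{remark}

The search on line~\ref{line:search} takes exponential time, which is irrelevant to Thm.~\ref{thm:main}.
For Rabin objectives it can be replaced by repeatedly deleting offending choices.
This recovers the polynomial bound of~\cite{SVJ24} for a fixed number of environments.

\begin{restatable}{corollary}{corfixed}\label{cor:fixed}
The almost-sure Rabin problem can be solved in time $2^{|I|}\cdot\mathit{poly}(|\memdp|,|\Phi|)$.
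\end{restatable}

\section{Conclusion}

Almost-sure winning in a MEMDP is witnessed by one set of choices for each set of remaining environments.
These sets can be read off any winning strategy and checked by graph search, which yields membership in $\PSPACE$ directly.
It would be interesting to know whether limit-sure winning~\cite{CDRS25}, where the values of the probabilities matter, has equally simple certificates.

\appendix
\section*{Appendix}

The proofs appear in the order of the main text, each after a repetition of its statement.

\section{Proofs for Sect.~\ref{sec:background}}

\lemfair*
\begin{proof}[Proof of Lem.~\ref{lem:fair}]
There are countably many finite paths, so almost surely every prefix has positive probability.
Such a path follows $\sigma$ and has only possible transitions.
Now fix $n\in\mathbb{N}$ and a transition $(u,a,u')$ of probability $q>0$.
Consider the event that after step $n$ the choice $(u,a)$ is taken at least $m$ times, and none of the first $m$ times leads to $u'$.
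Its probability is at most $(1-q)^m$.
Let $m\to\infty$, and take the union over all $n$ and all possible transitions.
\end{proof}

\section{Proofs for Sect.~\ref{sec:problem}}

\lemhard*
\begin{proof}[Proof of Lem.~\ref{lem:hard}, following~\cite{VJJ23}]
Deciding the truth of a closed quantified Boolean formula $\psi=Q_1x_1\cdots Q_nx_n\colon c_1\wedge\dots\wedge c_m$ with clauses $c_i$ is $\PSPACE$-hard~\cite{SM73}.
Take $I=\{1,\dots,m\}$, states $v_k,v_k^0,v_k^1$ for $1\le k\le n$, and two sinks $v_{n+1}$ and $\top$.
The initial state is $v_1$, and $\Phi=\{\tuple{\{\top\},\{\top\}}\}$.
If $x_k$ is existential, $v_k$ has two actions, leading to $v_k^0$ and $v_k^1$ respectively.
If $x_k$ is universal, $v_k$ has one action, leading to each of them with probability $\frac12$.
The only action of $v_k^b$ leads in $M_i$ to $\top$ if $x_k=b$ satisfies $c_i$, and to $v_{k+1}$ otherwise.

A strategy wins iff it reaches $v_{n+1}$ with probability zero in every environment.
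Each assignment $\beta$ determines a path $\pi_\beta$ through $v_1,v_1^{\beta(x_1)},v_2,\dots,v_{n+1}$.
The ways to reach $v_{n+1}$ in $M_i$ are exactly the paths $\pi_\beta$ for which $\beta$ falsifies $c_i$.
So $\sigma$ wins iff $\beta$ satisfies all clauses whenever $\pi_\beta$ follows $\sigma$.
A winning strategy of the existential player in $\psi$ is such a $\sigma$.
Conversely, given such a $\sigma$, the existential player wins by always picking an action of positive probability.
\end{proof}

\section{Proofs for Sect.~\ref{sec:cert}}

\lemextract*
\begin{proof}[Proof of Lem.~\ref{lem:extract}]
Write $D=D_\sigma$.
The states of $D$ are the last states of silent paths.
Hence $s\in\St(D)$ and (C2) holds.
A silent path has positive probability in every $M_j$ with $j\in J$.

(C1) Let $\pi$ be silent with $\sigma(\pi)(a)>0$, and let $t=(\last(\pi),a,u')$ be revealing.
The path $\pi a u'$ has positive probability in every $M_j$ with $j\in J_t$.
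Conditioning on it shows that the strategy $\rho\mapsto\sigma(\pi a\rho)$ wins from $\tuple{u',J_t}$.

(C3) Let $\pi$ be a silent path to $u$, and let $j\in J$.
By Lem.~\ref{lem:fair}, and since $\sigma$ wins in $M_j$, some infinite extension $\rho$ of $\pi$ follows $\sigma$, is fair in $M_j$, and wins.
If $\rho$ has a revealing transition, the prefix before the first one is silent.
The choice made there is thus a $j$-exit in $D$, and $\rho$ contains a $D$-path from $u$ to its state.

Otherwise all prefixes of $\rho$ are silent, so $\rho$ uses only choices in $D$.
Let $E\subseteq D$ consist of those it takes infinitely often.
Then $\St(E)=\Inf(\rho)$ is accepting, and $E$ is closed by fairness.
A suffix of $\rho$ uses only $E$ and visits each state of $\St(E)$ infinitely often, so $E$ is a component.
Finally, $\rho$ contains a $D$-path from $u$ to $\St(E)$.
\end{proof}

\lemplay*
\begin{proof}[Proof of Lem.~\ref{lem:play}]
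The strategy keeps a set $X$ of choices, initially $D$.
On successive visits to a state, it takes the choices of $X$ at that state in cyclic order.
The first time the current state belongs to some accepting component $E\subseteq D$, it \emph{commits}: it replaces $X$ by one such $E$ and never changes $X$ again.
Since $X$ is closed, this is well defined while all transitions are common.
At the first revealing transition $t=(u,a,u')$, it switches for good to a strategy that wins from $\tuple{u',J_t}$, which exists by (C1).

Fix $j\in J$.
If the first revealing transition $t$ is taken in $M_j$, then $j\in J_t$, so the path goes on to win almost surely.
By Lem.~\ref{lem:fair}, it remains to consider a path $\rho$ that follows the strategy, is fair in $M_j$, and has only common transitions.
Let $X$ be the final set along $\rho$, and let $R=\Inf(\rho)\subseteq\St(X)$.
Every choice of $X$ at a state of $R$ is taken infinitely often.
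By fairness, none of these choices is a $j$-exit, and no $X$-path leaves $R$.

If the strategy never commits, then $X=D$.
By (C3), applied to any state of $R$, the set $R$ then contains a state of an accepting component within $D$.
But visiting that state makes the strategy commit.
So $X$ is an accepting component.
As no $X$-path leaves $R$, we have $R=\St(X)$, and $\rho$ wins.
\end{proof}

\section{Proofs for Sect.~\ref{sec:alg}}

\thmpspace*
\begin{proof}[Proof of Thm.~\ref{thm:pspace}]
Each recursive call has a strictly smaller nonempty set of environments, so the depth is at most $|I|$.
By induction on $|J|$, the loop computes the safe choices, and by Thm.~\ref{thm:cert} the answer is correct.
A pending call stores only its arguments, $\Safe$, and the current transition.
Line~\ref{line:search} enumerates the sets $D$, reusing space.
For each $D$, it enumerates the subsets $E\subseteq D$ and marks the states of those that are accepting components.
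Recognizing components and checking (C2) and (C3) are graph searches.
\end{proof}

\corfixed*
\begin{proof}[Proof of Cor.~\ref{cor:fixed}]
Treat the sets $J$ in order of increasing size and store the results, so that the safe choices can be looked up.
For a given $J$, let $D$ start as the set of safe choices.
As long as possible, delete a choice with a common transition that leaves $\St(D)$, or delete all choices at a state where (C3) fails.
A certificate contained in $D$ loses no choice in such a step, because its states, paths, exits and components are also those of $D$.
The process thus ends in the largest certificate, whose states are the winning ones by Thm.~\ref{thm:cert}.

It remains to test (C3) in polynomial time.
For each pair $\tuple{B_k,C_k}$, let $D_k$ be the largest closed subset of $D$ such that $\St(D_k)\subseteq B_k$ and each of its states has a $D_k$-path to $C_k$.
It is found by the same kind of deletion.
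Every accepting component within $D$ is contained in some $D_k$.
Conversely, consider the graph on $\St(D_k)$ whose edges are the common transitions of $D_k$.
Each vertex reaches a bottom strongly connected component of this graph.
That component lies in $B_k$ and meets $C_k$, so the choices of $D_k$ at its states form an accepting component.
In (C3) we may therefore replace the states of accepting components by $\bigcup_k\St(D_k)$, which leaves a graph search.
\end{proof}

\end{document}
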